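\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\title{Two-Spectra Analysis of Singular Radial AKNS Operators:\\ a Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gobin, Gr\'ebert, Helffer and Nicoleau state that the spectra of a singular AKNS operator for two effective angular momenta determine the potential near zero when $(\kappa_1,\kappa_2)=(0,1)$, $(1,2)$ or $(0,3)$. We give a short proof for the first two pairs. It needs no computer and applies to every pair $(\kappa,\kappa+1)$. For $(0,3)$ the statement is false: there are distinct, arbitrarily small potentials with the same two spectra. Uniqueness is restored by two moments of the potential. For $(0,2)$, we recover the injectivity of the differential of the spectral map and show that its range is not closed.
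\end{abstract}

\section{Introduction}

Separation of variables turns a radial quantum Hamiltonian into a family of singular one-dimensional operators, indexed by an angular momentum. For the radial Schr\"odinger operator, one Dirichlet spectrum determines the potential only when it is completed by norming constants \cite{PT,GR}. One may try to use a second angular momentum instead. Carlson and Shubin \cite{CS} proved that the resulting isospectral sets are locally finite-dimensional when the two momenta differ by an odd integer. Rundell and Sacks \cite{RS} conjectured uniqueness, and results near the zero potential are given in \cite{GGHN25}.

\medskip\noindent
This paper concerns the same question for the singular AKNS operator
\begin{equation}\label{eq:H}
H_\kappa(p,q)Z=
\begin{pmatrix}0&-1\\1&0\end{pmatrix}Z'
+\begin{pmatrix}-q&p-\kappa/x\\ p-\kappa/x&q\end{pmatrix}Z ,
\qquad 0<x<1 .
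\end{equation}
Here $\kappa\ge0$ is an integer, the \emph{effective angular momentum}, and the potential $V=(p,q)$ lies in $L^2\times L^2$, where $L^2=L^2_\R(0,1)$. The boundary condition is $Z_2(1)=0$, together with $Z_2(0)=0$ if $\kappa=0$. The spectrum is an increasing sequence of simple eigenvalues $\lambda_{\kappa,n}(p,q)$, $n\in\Z$, labelled so that
\begin{equation}\label{eq:label}
\widetilde\lambda_{\kappa,n}(p,q):=\lambda_{\kappa,n}(p,q)-\bigl(n+\operatorname{sgn}(n)\tfrac\kappa2\bigr)\pi
\end{equation}
is square summable \cite[Theorem~3.1]{Se}. Serier \cite{Se} showed that eigenvalues and norming constants form local coordinates for $V$.

\medskip\noindent
The main theorem of Gobin, Gr\'ebert, Helffer and Nicoleau \cite[Theorem~1.1]{GGHN} asserts that the spectra for $\kappa_1$ and $\kappa_2$ determine $V$ in a neighborhood of $0$ if $(\kappa_1,\kappa_2)=(0,1)$, $(1,2)$ or $(0,3)$. Their argument uses transformation operators to derive, pair by pair, differential equations in $x$ of order up to eight. These are solved by computer algebra or numerically, and a separate Fredholm argument gives the closed range. The same authors treat the pair $(0,1)$ with the MIT bag boundary condition in \cite{MIT}.

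\medskip\noindent
\emph{That theorem cannot be proved in full, because it is false for $(0,3)$.} Our first result proves the other two cases and decides local uniqueness for all odd differences. Throughout, $0\le\kappa_1<\kappa_2$ and $d=\kappa_2-\kappa_1$.

\begin{thm}[Local uniqueness and non-uniqueness]\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item Let $d=1$, for instance $(\kappa_1,\kappa_2)=(0,1)$ or $(1,2)$. There is a neighborhood of $0$ in $L^2\times L^2$ in which the spectra for $\kappa_1$ and $\kappa_2$ determine $V$.
\item Let $d\ge3$ be odd, for instance $(\kappa_1,\kappa_2)=(0,3)$. Every neighborhood of $0$ in $L^2$ contains a function $q\ne0$ such that $H_\kappa(0,q)$ and $H_\kappa(0,-q)$ have the same spectrum, both for $\kappa=\kappa_1$ and for $\kappa=\kappa_2$.
\item Let $d\geq3$ be odd. In a neighborhood of $0$, the potential is determined by the two spectra and the $d-1$ numbers $\int_0^1x^jq\,dx$, $j=1,3,\dots,2d-3$.
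\end{enumerate}
\end{thm}

\noindent
As in \cite{GGHN}, we study the spectral map
\[
\mathcal S:L^2\times L^2\to\ell^2(\Z)\times\ell^2(\Z),\qquad
\mathcal S(V)=\bigl((\widetilde\lambda_{\kappa_1,n}(V))_n,\ (\widetilde\lambda_{\kappa_2,n}(V))_n\bigr),
\]
through its Fr\'echet differential $S$ at $V=0$.

\begin{thm}[The differential at the zero potential]\label{thm:diff}
\leavevmode
\begin{enumerate}[(i)]
\item If $d=1$, then $S$ is an isomorphism.
\item If $d\ge3$ is odd, then $S$ has closed range and $1\le\dim\ker S\le d-1$.
\item If $(\kappa_1,\kappa_2)=(0,2)$, then $S$ is injective and its range is not closed.
\end{enumerate}
\end{thm}

\noindent
Part (ii) corrects \cite[Theorem~1.2]{GGHN} for $(0,3)$. In part (iii), the injectivity is due to \cite{GGHN}, where the question of the range is left open. We do not decide local uniqueness for even $d$. Nor do we decide whether, for odd $d\ge3$, a small nonzero potential can share its two spectra with $V=0$ itself.

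\medskip\noindent
The simplification comes from working in the spectral variable instead of $x$. One energy estimate then gives injectivity and closed range in $p$ simultaneously, for all odd $d$. Duality turns it into surjectivity in $q$, and injectivity in $q$ is read off from an order of vanishing at $\lambda=0$.

Several tools come from earlier work. The decoupling of $p$ and $q$ and the use of a Kneser--Sommerfeld expansion are taken from \cite{GGHN}; our form of the expansion is close to that of \cite[Section~4]{MIT}. Identity \eqref{eq:ladder} is a differential form of the index reduction of \cite{GR,RS,Se}. The Wronskian computation in Lemma~\ref{lem:dual} is of the classical kind used in \cite{PT,Se}, and correcting an energy by an oscillating term is a standard device in the asymptotic theory of ordinary differential equations. No result of \cite{GGHN} or \cite{MIT} is assumed.

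\medskip\noindent
The proof for $d=1$ consists of Sections \ref{s:free}--\ref{s:range}, \ref{ss:one} and \ref{ss:uniq}. The counterexample is constructed in Sections \ref{ss:three} and \ref{ss:nonuniq}. The appendix locates the error in \cite{GGHN}.

\section{The unperturbed case $V=0$}\label{s:free}

\subsection{Products of Bessel functions}

For integers $\kappa\ge-1$, set
\[
u_\kappa(z)=\sqrt{\pi z/2}\;J_{\kappa+1/2}(z),\qquad
h_\kappa(z)=i\sqrt{\pi z/2}\;H^{(1)}_{\kappa+1/2}(z).
\]
We use the following standard facts \cite[Chapter~10]{DLMF}. We have $h_\kappa(z)=(-i)^\kappa e^{iz}P_\kappa(1/z)$, where $P_\kappa$ is a polynomial, $P_\kappa(0)=1$ and $P_{-1}=P_0=1$. The function $u_\kappa$ is entire, has the parity of $\kappa+1$, and equals $\im h_\kappa$ on the real axis. For $\kappa\ge0$, both $y=u$ and $y=h$ satisfy
\begin{equation}\label{eq:rec}
y_\kappa'=y_{\kappa-1}-\frac\kappa z\,y_\kappa,\qquad
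y_{\kappa-1}'=\frac\kappa z\,y_{\kappa-1}-y_\kappa ,
\end{equation}
and $u_{\kappa-1}h_\kappa-u_\kappa h_{\kappa-1}=1$. Put $N_\kappa=2\kappa+1$. As $z\to0$, with a constant $c_\kappa>0$,
\begin{equation}\label{eq:zero}
u_{\kappa-1}\sim c_\kappa z^\kappa,\qquad
u_\kappa\sim c_\kappa z^{\kappa+1}/N_\kappa,\qquad
h_\kappa\sim c_\kappa^{-1}z^{-\kappa}.
\end{equation}

For $\kappa\geq0$, we introduce the entire functions
\[
\alpha_\kappa=u_{\kappa-1}h_\kappa+u_\kappa h_{\kappa-1},\qquad
\beta_\kappa=u_{\kappa-1}h_{\kappa-1}-u_\kappa h_\kappa,\qquad
\psi_\kappa=u_\kappa h_\kappa/z,
\]
\[
a_\kappa=2u_{\kappa-1}u_\kappa,\qquad b_\kappa=u_{\kappa-1}^2-u_\kappa^2 .
\]
On the real axis, $a_\kappa=\im\alpha_\kappa$ and $b_\kappa=\im\beta_\kappa$.

\begin{lemma}\label{lem:bessel}
We have $\alpha_0=e^{2iz}$, $\alpha_\kappa'=2\beta_\kappa$, and
\begin{equation}\label{eq:ladder}
\alpha_\kappa=N_\kappa\psi_\kappa+z\psi_\kappa',\qquad
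\alpha_{\kappa+1}=N_\kappa\psi_\kappa-z\psi_\kappa' .
\end{equation}
For $\im z\ge0$, we have $|a_\kappa|+|b_\kappa|\le Ce^{2\im z}$ and
\begin{equation}\label{eq:bounds}
|\psi_\kappa|+\bigl|\alpha_\kappa-(-1)^\kappa e^{2iz}\bigr|+\bigl|\beta_\kappa-i(-1)^\kappa e^{2iz}\bigr|\le\frac C{1+|z|}.
\end{equation}
\end{lemma}

\begin{proof}
The first two identities follow from the definitions and \eqref{eq:rec}. For \eqref{eq:ladder}, substitute $y_{\kappa-1}=y_\kappa'+\kappa y_\kappa/z$ in $\alpha_\kappa$, and $y_{\kappa+1}=(\kappa+1)y_\kappa/z-y_\kappa'$ in $\alpha_{\kappa+1}$. The form of $h_\kappa$ gives $|u_\kappa|\le Ce^{\im z}$ and $|\psi_\kappa|+|\psi_\kappa'|\le C/(1+|z|)$. Then \eqref{eq:bounds} follows by induction from $\alpha_\kappa+\alpha_{\kappa+1}=2N_\kappa\psi_\kappa$ and its derivative.
\end{proof}

\subsection{Eigenvalues and eigenfunctions}

Fix $\kappa$ and write $\lambda_n=\lambda_{\kappa,n}(0,0)$. For $V=0$, the eigenvalue equation is
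\begin{equation}\label{eq:free}
Z_1'=\frac\kappa xZ_1+\lambda Z_2,\qquad Z_2'=-\frac\kappa xZ_2-\lambda Z_1 .
\end{equation}
The solution admissible at $0$ is $(u_{\kappa-1}(\lambda x),-u_\kappa(\lambda x))$ if $\lambda\neq0$, and $(x^\kappa,0)$ if $\lambda=0$. So the $\lambda_n$ are the zeros of $u_\kappa$. They satisfy $\lambda_0=0$, $\lambda_{-n}=-\lambda_n$, and $\lambda_n=(n+\kappa/2)\pi+O(1/n)$ as $n\to+\infty$.

For $n\ne0$, the Wronskian gives $h_\kappa(\lambda_n)=1/u_{\kappa-1}(\lambda_n)$. By \eqref{eq:rec}, the function $z(u_{\kappa-1}^2+u_\kappa^2)-\kappa a_\kappa$ is a primitive of $u_{\kappa-1}^2+u_\kappa^2$. Hence the normalized eigenfunctions are
\[
Z^n=h_\kappa(\lambda_n)\bigl(u_{\kappa-1}(\lambda_nx),-u_\kappa(\lambda_nx)\bigr)\quad(n\ne0),
\qquad Z^0=\sqrt{N_\kappa}\,(x^\kappa,0).
\]
We put $\gamma_n=Z_1^n(1)^2$. Thus $\gamma_n=1$ for $n\ne0$, and $\gamma_0=N_\kappa$.

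\section{The spectral map and its linearization at $V=0$}

Besides the description of the spectrum recalled in the introduction, we take one result from the direct spectral theory. It concerns a single value of $\kappa$ and is also the starting point of \cite{GGHN}.

\begin{prop}[Serier {\cite[Proposition~3.1, Theorem~3.3]{Se}}]\label{prop:serier}
The map $V\mapsto(\widetilde\lambda_{\kappa,n}(V))_n$ is real-analytic from $L^2\times L^2$ to $\ell^2(\Z)$. The gradient of $\lambda_{\kappa,n}$ is $(2Z_1Z_2,\,Z_2^2-Z_1^2)$, where $Z$ is the normalized real eigenfunction.
\end{prop}

Let $S_\kappa$ be the differential of this map at $0$, so that $S=(S_{\kappa_1},S_{\kappa_2})$. For $v=(p,q)$ we obtain
\begin{equation}\label{eq:S}
\begin{aligned}
(S_\kappa v)_n&=-h_\kappa(\lambda_n)^2\int_0^1\bigl(a_\kappa(\lambda_nx)p+b_\kappa(\lambda_nx)q\bigr)\,dx\qquad(n\neq0),\\
(S_\kappa v)_0&=-N_\kappa\int_0^1x^{2\kappa}q\,dx .
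\end{aligned}
\end{equation}
Let $\ell^2_-$ and $\ell^2_+$ be the spaces of odd and of even sequences. Since $a_\kappa$ is odd and $b_\kappa$ is even,
\[
A_\kappa p:=S_\kappa(p,0)\in\ell^2_-,\qquad B_\kappa q:=S_\kappa(0,q)\in\ell^2_+ .
\]
Therefore $S$ is the orthogonal direct sum of
\[
A=(A_{\kappa_1},A_{\kappa_2}):L^2\to(\ell^2_-)^2
\quad\text{and}\quad
B=(B_{\kappa_1},B_{\kappa_2}):L^2\to(\ell^2_+)^2 .
\]
An operator $T$ is called \emph{bounded below} if $\|v\|\le C\|Tv\|$. This means that $T$ is injective with closed range, or equivalently that $T^*$ is onto.

\section{A Kneser--Sommerfeld expansion and its application}

\subsection{The expansion}

To $v=(p,q)\in L^2\times L^2$ we attach the functions
\[
f_\kappa(z)=\int_0^1\bigl(\alpha_\kappa(zx)p+\beta_\kappa(zx)q\bigr)\,dx,
\qquad
r_\kappa(\lambda)=\im\bigl(h_\kappa(\lambda)\overline{f_\kappa(\lambda)}\bigr)\quad(\lambda\in\R\setminus\{0\}).
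\]
We also set $e_n(\lambda)=u_\kappa(\lambda)/(\lambda-\lambda_n)$.

\begin{prop}\label{prop:KS}
The functions $e_n$ are orthogonal in $L^2(\R)$, with $\|e_n\|^2=\pi/\gamma_n$, and $r_\kappa=\sum_n(S_\kappa v)_n\,e_n$. In particular,
\begin{equation}\label{eq:parseval}
\|r_\kappa\|_{L^2(\R)}^2=\pi\sum_{n\in\Z}\gamma_n^{-1}(S_\kappa v)_n^2 .
\end{equation}
\end{prop}

\begin{proof}
The function $u_\kappa h_\kappa$ is entire and bounded for $\im z\ge0$. It vanishes at each $\lambda_n$, with derivative $1/\gamma_n$. Closing the contour in the upper half-plane gives
\[
\mathrm{p.v.}\!\int_\R\frac{u_\kappa h_\kappa\,d\lambda}{(\lambda-\lambda_n)(\lambda-\lambda_m)}=\frac{\pi i}{\gamma_n}\,\delta_{nm}.
\]
The imaginary part of the left-hand side is $\int e_ne_m$.

Next, let
\[
F_\kappa(z)=\int_0^1\bigl(a_\kappa(zx)p+b_\kappa(zx)q\bigr)\,dx,\qquad
M=f_\kappa-\frac{h_\kappa}{u_\kappa}F_\kappa .
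\]
On the real axis $F_\kappa=\im f_\kappa$, so that
\begin{equation}\label{eq:r}
u_\kappa M=u_\kappa\re f_\kappa-(\re h_\kappa)\im f_\kappa=r_\kappa .
\end{equation}
In particular $M(\bar z)=\overline{M(z)}$. By \eqref{eq:S}, and by \eqref{eq:zero} for $n=0$, the only singularities of $M$ are at most simple poles at the $\lambda_n$, with residues $(S_\kappa v)_n$.

Consider the circles $|z|=(L+\frac{\kappa+1}2)\pi$, with $L$ a large integer. Since $u_\kappa=\sin(z-\kappa\pi/2)+O(e^{|\im z|}/|z|)$, we have $|h_\kappa/u_\kappa|\le Ce^{-2\im z}$ on their upper halves. There, Lemma~\ref{lem:bessel} gives
\[
|M(z)|\le C\int_0^1\Bigl(e^{-2x\im z}+e^{-2(1-x)\im z}+\frac1{1+|z|x}\Bigr)(|p|+|q|)\,dx .
\]
Thus $M$ is uniformly bounded on the circles, and tends to $0$ on them in every nonreal direction. By dominated convergence, $\oint M(z)(z-\lambda)^{-1}dz\to0$. The residue theorem yields
\[
M(\lambda)=\lim_{L\to\infty}\sum_{|n|\le L}\frac{(S_\kappa v)_n}{\lambda-\lambda_n}.
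\]
Multiply by $u_\kappa$. The series also converges in $L^2(\R)$, because $S_\kappa v\in\ell^2$.
\end{proof}

\subsection{Duality between the two components}

\begin{lemma}\label{lem:dual}
We have $A_\kappa B_\kappa^*=0$ and $B_\kappa A_\kappa^*=0$. Both $A_\kappa^*$ and $B_\kappa^*$ are bounded below.
\end{lemma}

\begin{proof}
Let $Z=Z^n$ and $\lambda\ne0$. For $y\in\{u,h\}$, put $\Delta_y(x)=y_{\kappa-1}(\lambda x)Z_2+y_\kappa(\lambda x)Z_1$. By \eqref{eq:rec} and \eqref{eq:free},
\[
\Delta_y'=(\lambda-\lambda_n)\bigl(y_{\kappa-1}(\lambda x)Z_1-y_\kappa(\lambda x)Z_2\bigr),
\]
and therefore
\[
(\Delta_u\Delta_h)'=(\lambda-\lambda_n)\bigl(\alpha_\kappa(\lambda x)(Z_1^2-Z_2^2)+2\beta_\kappa(\lambda x)Z_1Z_2\bigr).
\]
The product $\Delta_u\Delta_h$ vanishes at $x=0$ and equals $\gamma_nu_\kappa(\lambda)h_\kappa(\lambda)$ at $x=1$. So the function $f_\kappa$ attached to $(Z_1^2-Z_2^2,2Z_1Z_2)$ is $\gamma_nh_\kappa e_n$.

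Let $J(p,q)=(-q,p)$, let $c$ be a finitely supported real sequence, and take $v=JS_\kappa^*c$. By linearity,
\[
f_\kappa=h_\kappa\sum_n\gamma_nc_ne_n .
\]
Hence $r_\kappa=0$, and $S_\kappa v=0$ by \eqref{eq:parseval}. Moreover $|h_\kappa|$ has a positive lower bound on $\R\setminus\{0\}$: it does not vanish, by the Wronskian, nor does it tend to $0$ at $0$ or at infinity. Thus
\[
\|c\|\le C\|f_\kappa\|_{L^2(\R)}\le C'\|v\|=C'\|S_\kappa^*c\| .
\]
The second inequality follows from \eqref{eq:bounds}, Plancherel's theorem and Hilbert's inequality, which says that the kernel $(1+\lambda x)^{-1}$ is bounded on $L^2(0,\infty)$. By density, $S_\kappa JS_\kappa^*=0$ and $S_\kappa^*$ is bounded below. It remains to restrict to even and to odd $c$.
\end{proof}

\begin{coro}\label{cor:dual}
If one of the operators $A$, $B$ is bounded below, the other is onto.
\end{coro}

\begin{proof}
Suppose that $A$ is bounded below. Let $c=(c^1,c^2)\in(\ell^2_+)^2$ and $p_j=B_{\kappa_j}^*c^j$, so that $B^*c=p_1+p_2$. Since $A_{\kappa_j}p_j=0$, we have $Ap_1=(0,A_{\kappa_2}B^*c)$. Hence
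\[
\|c^1\|\le C\|p_1\|\le C'\|Ap_1\|\le C''\|B^*c\|,
\]
and likewise for $c^2$. So $B^*$ is bounded below. The other case is symmetric.
\end{proof}

\section{Closed range of the differential}\label{s:range}

The next estimate is the heart of the proof.

\begin{prop}\label{prop:energy}
If $d$ is odd, then $A$ is bounded below. Consequently $B$ is onto, $S$ has closed range, and $\ker S=\{0\}\times\ker B$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:dual}, only the first claim needs a proof. By density, take $v=(p,0)$ with $p\in C_c^\infty(0,1)$. We work on $\lambda\ge1$. Unless otherwise stated, constants depend only on $\kappa_1$ and $\kappa_2$.

\medskip\noindent
\emph{Step 1: the energy.} Let $W_k(\lambda)=\int_0^1\psi_k(\lambda x)p\,dx$. By \eqref{eq:ladder},
\begin{equation}\label{eq:chain}
f_k+f_{k+1}=2N_kW_k,\qquad f_k-f_{k+1}=2\lambda W_k',
\end{equation}
and so
\begin{equation}\label{eq:flux}
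|f_k|^2-|f_{k+1}|^2=2N_k\,\lambda\,(|W_k|^2)' .
\end{equation}
The functions $W_k$ and $f_0=\int_0^1e^{2i\lambda x}p\,dx$ are $O(1/\lambda)$, with constants depending on $p$. Hence so are all the $f_k$. This justifies the integrations up to infinity below. Set
\[
E=\sum_{k=\kappa_1}^{\kappa_2-1}2N_k|W_k|^2,\qquad
\Sigma=f_{\kappa_1}+f_{\kappa_2},\qquad
m=\sum_{k=\kappa_1}^{\kappa_2}|f_k| .
\]
Since $d$ is odd, \eqref{eq:chain} gives $\Sigma=\sum_{k=\kappa_1}^{\kappa_2-1}(-1)^{k-\kappa_1}2N_kW_k$. Therefore
\begin{equation}\label{eq:E}
\lambda E'=|f_{\kappa_1}|^2-|f_{\kappa_2}|^2,\qquad
|\Sigma|^2\le CE,\qquad |\Sigma'|\le Cm/\lambda .
\end{equation}

\noindent
\emph{Step 2: the spectral data fix the phases.} Let $\omega=(-i)^{\kappa_1}e^{i\lambda}$. Then $h_{\kappa_1}=\omega+O(1/\lambda)$ and, again because $d$ is odd, $h_{\kappa_2}=\pm i\omega+O(1/\lambda)$. Write
\[
\bar\omega f_{\kappa_1}=X_1+iY_1,\qquad \bar\omega f_{\kappa_2}=Y_2+iX_2,\qquad
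\varepsilon=|r_{\kappa_1}|+|r_{\kappa_2}|+m/\lambda ,
\]
with $X_j,Y_j$ real. The definition of $r_\kappa$ gives $|Y_1|+|Y_2|\le C\varepsilon$. Since $\bar\omega\Sigma=(X_1+Y_2)+i(X_2+Y_1)$, we deduce
\begin{equation}\label{eq:phase}
|f_{\kappa_1}|^2-|f_{\kappa_2}|^2=\re(\bar\omega^2\Sigma^2)+O(m\varepsilon),
\end{equation}
and also $|f_{\kappa_1}|\le|\Sigma|+C\varepsilon$. By \eqref{eq:chain}, the latter bound propagates to all the $f_k$:
\begin{equation}\label{eq:m}
m^2\le C(E+\varepsilon^2).
\end{equation}

\noindent
\emph{Step 3: integration from infinity.} We have $(\bar\omega^2)'=-2i\bar\omega^2$ and $|\Sigma\Sigma'|\le Cm\varepsilon$. So \eqref{eq:E} and \eqref{eq:phase} give
\[
\lambda E'+\tfrac12\bigl(\im(\bar\omega^2\Sigma^2)\bigr)'=O(m\varepsilon).
\]
Integrating over $(R,\infty)$, we get
\[
\int_R^\infty E\,d\lambda+RE(R)-\tfrac12|\Sigma(R)|^2\le C\int_R^\infty m\varepsilon\,d\lambda .
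\]
For large $R$, independently of $p$, we have $RE(R)\ge\frac12|\Sigma(R)|^2$. Let $\|\cdot\|_R$ be the norm of $L^2(R,\infty)$. Then \eqref{eq:m} gives $\|m\|_R^2\le C(\|m\|_R\|\varepsilon\|_R+\|\varepsilon\|_R^2)$. With \eqref{eq:parseval}, it follows that
\[
\|m\|_R\le C\|\varepsilon\|_R\le C'\|Ap\|+\frac{C}R\|m\|_R .
\]
We fix $R$ so large that the last term is absorbed. Thus $\|f_{\kappa_1}\|_R\le C\|Ap\|$.

\medskip\noindent
\emph{Step 4: back to $p$.} An integration by parts shows that $\int_R^\infty\lambda(|W_k|^2)'d\lambda\le0$. So \eqref{eq:flux} gives $\|f_0\|_R\le\|f_{\kappa_1}\|_R$. By Plancherel's theorem,
\[
\pi\|p\|^2=\|f_0\|_{L^2(-R,R)}^2+2\|f_0\|_R^2 .
\]
The map $p\mapsto f_0|_{(-R,R)}$ is compact on $L^2$, so it attains its norm. This norm is less than $\sqrt\pi$, since a nonzero entire function cannot vanish on $(R,\infty)$. Hence $\|p\|\le C\|f_0\|_R\le C'\|Ap\|$.
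\end{proof}

\section{Kernel of the differential}

\subsection{Injectivity for the pairs $(\kappa,\kappa+1)$}\label{ss:one}

Let $v=(0,q)$ and $\mu_j=\int_0^1x^jq\,dx$. By \eqref{eq:ladder}, passing from $\alpha_k$ to $\alpha_{k+1}$ multiplies the coefficient of $z^j$ by $(N_k-j)/(N_k+j)$. Since $\alpha_0=e^{2iz}$ and $\beta_\kappa=\alpha_\kappa'/2$, we obtain
\begin{equation}\label{eq:taylor}
f_\kappa(z)=i\sum_{j\ge0}\frac{(2iz)^j}{j!}\,t_\kappa(j)\,\mu_j,\qquad
t_\kappa(j)=\prod_{k=0}^{\kappa-1}\frac{2k-j}{2k+2+j}.
\end{equation}
On the real axis, the odd $j$ give $\re f_\kappa$ and the even $j$ give $i\im f_\kappa$.

\begin{lemma}\label{lem:moments}
If $Bq=0$ and $q\ne0$, then $\mu_j\ne0$ for some odd $j$ with $1\le j\le2d-3$.
\end{lemma}

\begin{proof}
The even polynomials are dense in $L^2(0,1)$ and $xq\neq0$, so there is a least odd $j$ with $\mu_j\ne0$. Let $\kappa\in\{\kappa_1,\kappa_2\}$. As $t_\kappa(j)\ne0$, the function $\re f_\kappa$ vanishes at $0$ to order exactly $j$. By \eqref{eq:parseval}, $r_\kappa=0$. So \eqref{eq:r} and \eqref{eq:zero} show that $\im f_\kappa$ vanishes to order exactly $j+2\kappa+1$.

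Put $l=j+2\kappa_1+1$. For $\kappa=\kappa_1$ we get $\mu_l\ne0$, and for $\kappa=\kappa_2$ we get $t_{\kappa_2}(l)\mu_l=0$. Hence $l\le2\kappa_2-2$, that is, $j\le2d-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}(i)]
For $d=1$ there is no such $j$, so $B$ is injective. By Proposition~\ref{prop:energy}, $B$ is an isomorphism and $A$ is bounded below. By Corollary~\ref{cor:dual}, $A$ is onto.
\end{proof}

\subsection{Non-injectivity for $(0,3)$ and all odd $d\ge3$}\label{ss:three}

Since $a_\kappa'=2b_\kappa$ and $a_\kappa(\lambda_nx)$ vanishes at $x=0$ and $x=1$, an integration by parts in \eqref{eq:S} gives
\begin{equation}\label{eq:ipp}
2\lambda_n(B_\kappa P)_n=-(A_\kappa P')_n\qquad\text{for }P\in H^1(0,1).
\end{equation}
So $(\lambda_n(B_\kappa P)_n)_n$ is square summable. For $d\ge3$, some functions outside $H^1$ share this property for both values of $\kappa$. We extend $B_\kappa$ to complex functions by linearity.

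\begin{lemma}\label{lem:quasi}
Let $d\ge3$. There are $\sigma>0$ and $\tau\in\mathbb C$ such that
\[
q_*(x)=x^{i\sigma}-\tau(1-x)^{i\sigma}
\]
satisfies $(\lambda_n(B_\kappa q_*)_n)_n\in\ell^2$ for $\kappa=\kappa_1$ and $\kappa=\kappa_2$.
\end{lemma}

\begin{proof}
As $d\pi/2>\pi$, we can choose $\sigma>0$ with
\begin{equation}\label{eq:sigma}
\sum_{k=\kappa_1}^{\kappa_2-1}\arctan(\sigma/N_k)=\pi .
\end{equation}
Let $s=i\sigma$. By \eqref{eq:bounds} and $a_k(0)=0$, there are numbers $I_k$ such that
\[
\int_0^\lambda a_k(z)z^{s-1}dz=I_k+O(1/\lambda)\qquad(\lambda\to+\infty).
\]
Take imaginary parts in \eqref{eq:ladder} and integrate by parts. With $\Phi_k=\int_0^\infty u_k^2z^{s-2}dz$, this gives $I_k=(N_k-s)\Phi_k$ and $I_{k+1}=(N_k+s)\Phi_k$. Hence $I_{k+1}=e^{2i\arctan(\sigma/N_k)}I_k$. By \eqref{eq:sigma}, there is a number $\tau$ with
\[
I_{\kappa_1}=I_{\kappa_2}=\tau I_0 .
\]

Let $\kappa\in\{\kappa_1,\kappa_2\}$ and $\lambda=\lambda_n$, with $n\to+\infty$. Integrating by parts as in \eqref{eq:ipp}, we find
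\begin{equation}\label{eq:qstar}
2\lambda\int_0^1b_\kappa(\lambda x)q_*\,dx
=-s\lambda^{-s}\int_0^\lambda\bigl(a_\kappa(z)+\tau a_\kappa(\lambda-z)\bigr)z^{s-1}dz .
\end{equation}
Put $\eta(z)=a_\kappa(\lambda-z)+a_0(z)$, where $a_0(z)=\sin2z$. Then $\eta(0)=0$. Since $2\lambda=(2n+\kappa)\pi+O(1/\lambda)$, estimate \eqref{eq:bounds} gives $|\eta|+|\eta'|\le C/(1+\lambda-z)$ on $[0,\lambda]$. Hence
\[
\int_0^\lambda|\eta(z)|\frac{dz}z\le\frac C\lambda+C\int_1^\lambda\frac{dz}{z(1+\lambda-z)}=O\Bigl(\frac{\log\lambda}\lambda\Bigr).
\]
So the integral on the right of \eqref{eq:qstar} equals $I_\kappa-\tau I_0+O(\lambda^{-1}\log\lambda)$, and $I_\kappa-\tau I_0=0$. As $h_\kappa(\lambda_n)$ is bounded, $\lambda_n(B_\kappa q_*)_n=O(n^{-1}\log n)$. Negative $n$ follow by parity.
\end{proof}

\noindent
For $(0,3)$, condition \eqref{eq:sigma} amounts to $(1+s)(3+s)(5+s)=(1-s)(3-s)(5-s)$. Thus $\sigma=\sqrt{23}$, a number which also occurs in the indicial roots computed in \cite[Section~6.4]{GGHN}.

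\begin{proof}[Proof of Theorem~\ref{thm:diff}(ii)]
By Proposition~\ref{prop:energy} and Lemma~\ref{lem:moments}, it remains to show that $\ker B\ne\{0\}$. Suppose that $B$ is injective. Being onto, it is an isomorphism, and so $A$ is onto by Corollary~\ref{cor:dual}.

Let $q_1=\re q_*$ and $q_2=\im q_*$. The sequences $(2\lambda_n(B_\kappa q_j)_n)_n$ are odd, and they are square summable by Lemma~\ref{lem:quasi}. Since $A$ is onto, \eqref{eq:ipp} provides $P_1,P_2\in H^1(0,1)$ such that the three functions
\[
q_1-P_1,\qquad q_2-P_2,\qquad 1
\]
satisfy $(B_\kappa\,\cdot\,)_n=0$ for all $n\ne0$ and both values of $\kappa$. These functions are linearly independent. Indeed, $P_1$, $P_2$ and $(1-x)^{i\sigma}$ have limits at $x=0$, while no nontrivial combination of $\cos(\sigma\log x)$ and $\sin(\sigma\log x)$ has one. So some nonzero combination also satisfies the two remaining conditions $(B_{\kappa_1}\,\cdot\,)_0=(B_{\kappa_2}\,\cdot\,)_0=0$. It lies in $\ker B$, a contradiction.
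\end{proof}

\subsection{The pair $(0,2)$}

This subsection proves Theorem~\ref{thm:diff}(iii) and is not used elsewhere. The parity of a function on $(0,1)$ refers to $x\mapsto1-x$, and $D=d/dx$.

\medskip\noindent
\emph{$B$ is injective.} We shorten the midpoint argument of \cite[Section~6.2]{GGHN}. Let $Bq=0$. Since $b_0(z)=\cos2z$, the condition $B_0q=0$ says that $q$ is odd. Next, $t_2(j)=1+\frac4{j+2}-\frac{12}{j+4}$, so \eqref{eq:taylor} gives
\[
f_2(z)=i\int_0^1e^{2izx}g\,dx,\qquad
g=q+\int_1^x\Bigl(\frac{12x^3}{t^4}-\frac{4x}{t^2}\Bigr)q(t)\,dt .
\]
As $\lambda^2\overline{h_2}=e^{-i\lambda}(3+3i\lambda-\lambda^2)$, the identity $r_2=0$ reads
\[
\int_0^1g\,(D^2+6D+12)\cos(\lambda(2x-1))\,dx=0\qquad(\lambda\in\R).
\]
Thus the distribution $(D^2-6D+12)g$ is odd on $(0,1)$. The operator $D^2-6D+12$ maps $x$ and $x^3$ to the odd functions $12x-6$ and $6x(1-x)(1-2x)$. We may therefore replace $\int_1^x$ by $\int_{1/2}^x$ in $g$.

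Write then $g=q+k_e+k_o$, with $k_e$ even and $k_o$ odd. The even part of $(D^2-6D+12)g$ vanishes. Its odd primitive therefore vanishes too:
\[
k_e'-6q-6k_o+12\int_{1/2}^xk_e\,dt=0 .
\]
Differentiating the integral that defines $k_e$, and using that $q$ is odd, we arrive at
\[
\Bigl(\frac4{x(1-x)}-6\Bigr)q(x)=\int_{1/2}^xK(x,t)q(t)\,dt ,
\]
with $K$ locally bounded on $(0,1)^2$. The coefficient on the left is at least $10$, so $q=0$ by Gronwall's lemma.

\medskip\noindent
\emph{$A$ is injective.} Let $Ap=0$ and $P=\int_0^xp-\frac12\int_0^1p$. By \eqref{eq:ipp}, $(B_\kappa P)_n=0$ for $n\ne0$. For $v=(p,0)$, the function $M$ in \eqref{eq:r} vanishes. By \eqref{eq:zero} and $\alpha_\kappa(0)=1$,
\[
0=M(0)=\int_0^1(1-2x^{2\kappa+1})p\,dx=2N_\kappa\int_0^1x^{2\kappa}P\,dx .
\]
So $BP=0$, whence $P=0$ and $p=0$.

\medskip\noindent
\emph{The range is not closed.} Consider the even functions $p$ supported in $[\frac14,\frac34]$. They satisfy $A_0p=0$. On that interval, $a_2(\lambda_{2,n}x)=\sin(2(n+1)\pi x)+O(1/n)$ as $n\to+\infty$, and the sine is orthogonal to $p$. Hence $|(A_2p)_n|\le C\|p\|/|n|$. So $A$ is compact on an infinite-dimensional closed subspace, and cannot be bounded below. Being injective, it does not have closed range. \qed

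\section{The nonlinear problem}

\subsection{Local uniqueness}\label{ss:uniq}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (iii)]
If $d=1$, then $\mathcal S$ is a real-analytic diffeomorphism near $0$, by Theorem~\ref{thm:diff}(i) and the inverse function theorem. This proves (i).

For odd $d\ge3$, let $\mathcal T(V)=(\mathcal S(V),\mu_1,\mu_3,\dots,\mu_{2d-3})$. The operator $S$ has closed range and a finite-dimensional kernel, on which the moments are injective by Lemma~\ref{lem:moments}. So $\|D\mathcal T(0)v\|\ge c\|v\|$ for some $c>0$. On a ball where $\|D\mathcal T(V)-D\mathcal T(0)\|\le c/2$, the mean value inequality gives
\[
\|\mathcal T(V)-\mathcal T(\widetilde V)\|\ge\tfrac c2\|V-\widetilde V\| .\qedhere
\]
\end{proof}

\subsection{Distinct potentials with the same two spectra}\label{ss:nonuniq}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The map $(Z_1,Z_2)\mapsto(Z_1,-Z_2)$ preserves the boundary conditions and conjugates $H_\kappa(p,q)$ to $-H_\kappa(p,-q)$. With the labelling \eqref{eq:label}, this gives
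\begin{equation}\label{eq:sym}
\lambda_{\kappa,n}(0,-q)=-\lambda_{\kappa,-n}(0,q).
\end{equation}
Let $\Gamma(q)\in(\ell^2_+)^2$ be the even part of $\mathcal S(0,q)$. Its entries are
\[
\tfrac12\bigl(\lambda_{\kappa,n}(0,q)+\lambda_{\kappa,-n}(0,q)\bigr),\qquad \kappa\in\{\kappa_1,\kappa_2\},\quad n\in\Z .
\]
The map $\Gamma$ is real-analytic, $\Gamma(0)=0$ and $D\Gamma(0)=B$. This differential is onto by Proposition~\ref{prop:energy}, and has a nonzero kernel by Theorem~\ref{thm:diff}(ii). By the implicit function theorem, $\Gamma^{-1}(0)$ is, near $0$, a manifold of positive dimension. It therefore contains arbitrarily small $q\ne0$. For such $q$, \eqref{eq:sym} gives $\lambda_{\kappa,n}(0,-q)=\lambda_{\kappa,n}(0,q)$ for all $n\in\Z$ and both values of $\kappa$.
\end{proof}

\appendix
\section{The numerical step in the earlier treatment of $(0,3)$}

The proofs above do not depend on this appendix. In \cite[Section~6.4]{GGHN}, exact computations reduce the second component of an element of $\ker S$ to a multiple of a single function $v_2$. By construction, $v_2$ is odd about $\frac12$, and so is $(-D^3+12D^2-60D+120)g$ on $(0,1)$, where
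\[
g=v_2-6x\int_x^1\frac{v_2}{t^2}\,dt+48x^3\int_x^1\frac{v_2}{t^4}\,dt-60x^5\int_x^1\frac{v_2}{t^6}\,dt .
\]
The indicial roots found there for $v_2'$ have real part at least $-1$, so $v_2\in L^2$, and $g\in L^2$ by Hardy's inequality. An element of the kernel must satisfy $\int_0^1x^6v_2\,dx=0$. The function $v_2$ is discarded in \cite{GGHN} because a numerical integration gives approximately $0.16$ for this integral.

The exact value is $0$. Indeed, $\varphi=x^3(1-x)^3$ is even about $\frac12$ and belongs to $H_0^3(0,1)$, so it can be used as a test function. We have
\[
\varphi'''+12\varphi''+60\varphi'+120\varphi=6-72x^2+180x^4-120x^6 ,
\]
and Fubini's theorem gives
\[
\int_0^1x^jg\,dx=\frac{j(j-2)(j-4)}{(j+2)(j+4)(j+6)}\int_0^1x^jv_2\,dx .
\]
Therefore
\[
0=\int_0^1(6-72x^2+180x^4-120x^6)\,g\,dx=-6\int_0^1x^6v_2\,dx .
\]
Combined with Theorem~\ref{thm:diff}(ii), the exact part of the computation in \cite{GGHN} thus shows that $\ker S$ is the line spanned by $(0,v_2)$.

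\begin{thebibliography}{99}

\bibitem{CS} R.~Carlson and C.~Shubin, \emph{Spectral rigidity for radial Schr\"odinger operators}, J. Differential Equations \textbf{113} (1994), 338--354.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 10: Bessel Functions.

\bibitem{GGHN25} D.~Gobin, B.~Gr\'ebert, B.~Helffer and F.~Nicoleau, \emph{On uniqueness of radial potentials for given Dirichlet spectra with distinct angular momenta}, arXiv:2509.26485.

\bibitem{GGHN} D.~Gobin, B.~Gr\'ebert, B.~Helffer and F.~Nicoleau, \emph{Inverse spectral analysis of singular radial AKNS operators}, arXiv:2603.21961.

\bibitem{MIT} D.~Gobin, B.~Gr\'ebert, B.~Helffer and F.~Nicoleau, \emph{Inverse spectral analysis for the MIT bag model}, arXiv:2611.41163.

\bibitem{GR} J.-C.~Guillot and J.~V.~Ralston, \emph{Inverse spectral theory for a singular Sturm--Liouville operator on $[0,1]$}, J. Differential Equations \textbf{76} (1988), 353--373.

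\bibitem{PT} J.~P\"oschel and E.~Trubowitz, \emph{Inverse Spectral Theory}, Academic Press, 1987.

\bibitem{RS} W.~Rundell and P.~E.~Sacks, \emph{Reconstruction of a radially symmetric potential from two spectral sequences}, J. Math. Anal. Appl. \textbf{264} (2001), 354--381.

\bibitem{Se} F.~Serier, \emph{Inverse spectral problem for singular Ablowitz--Kaup--Newell--Segur operators on $[0,1]$}, Inverse Problems \textbf{22} (2006), 1457--1484; arXiv:math/0601495.

\end{thebibliography}

\end{document}
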